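\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\rd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Superlinear light cones for classical anharmonic chains\\ in thermal equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that classical anharmonic chains in thermal equilibrium can fail to have a finite Lieb-Robinson velocity. For the Toda chain at inverse temperature $\beta$, the almost sure light cone has radius asymptotic to $t\sqrt{2\beta^{-1}\log t}/\log\log t$. For the quartic Fermi-Pasta-Ulam-Tsingou chain, the thermal $L^m$ norms of the Poisson bracket, $m>1$, reach the size $\exp(ct^{4/3})$ by time $t$, at distance $ct^{4/3}/\log t$. The exponent $4/3$ is optimal in both places. The results hold in infinite volume and at every positive temperature.
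\end{abstract}

\section{Introduction}\label{sec:intro}

In a lattice of interacting oscillators, a disturbance of one particle is felt at once by all the others. One expects, however, that at time $t$ its effect is negligible beyond some distance $vt$. Lieb and Robinson \cite{LR} proved this for quantum spin systems, using the boundedness of the interactions. An anharmonic spring may stiffen as its energy grows, and an infinite system at positive temperature contains springs of arbitrarily large energy. It is therefore not clear that such a system has a finite velocity $v$.

For classical systems this problem goes back to Marchioro, Pellegrinotti, Pulvirenti and Triolo \cite{MPPT}. They obtained a finite velocity for harmonic oscillators, but for anharmonic oscillators in equilibrium they obtained decay only beyond the distance $t^{4/3}$. For quartic on-site potentials and almost every initial condition, Butt\`a, Caglioti, Di Ruzza and Marchioro \cite{BCDM} reduced this distance to $t\log^\alpha t$. Butt\`a and Marchioro \cite{BM} extended that bound to pinned crystals with polynomial springs. Raz and Sims \cite{RS} proved a finite velocity, uniform in the initial condition, for a class of perturbations of the harmonic lattice with bounded second derivatives; see also \cite{KV}, and \cite{LS,Phi} for recent work on quantum quartic lattices. For the Toda chain, Islambekov, Sims and Teschl \cite{IST} found a finite velocity for bounded initial data, which have probability zero at positive temperature.

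All of these results are upper bounds. Raz and Sims asked whether the superlinear cone of \cite{BCDM} reflects the true dynamics, and the existence of a finite velocity is also left open in \cite{BM}. We prove that superlinear cones do occur in the two standard chains with anharmonic springs. To our knowledge, these are the first such lower bounds for anharmonic lattices in equilibrium.

To state the results, let $\Lambda_L=[-L,L]\cap\mathbb{Z}$ and consider the Hamiltonian
\begin{equation}
H^L=\sum_{x=-L}^{L}\frac{p_x^2}{2}+\sum_{x=-L}^{L-1}V(r_x),\qquad r_x=q_{x+1}-q_x .
\end{equation}
Its flow is $\Phi^L_t$, and $\alpha_t^L(A)=A\circ\Phi_t^L$ is the dynamics of observables. In the Gibbs state $\mathbb{P}$ with inverse temperature $\beta>0$ and pressure $P$, the variables $p_x$ and $r_x$, $x\in\mathbb{Z}$, are independent, with densities proportional to $e^{-\beta p^2/2}$ and $e^{-\beta(V(r)+Pr)}$. We write $\|\cdot\|_m$ for the norm of $L^m(\mathbb{P})$. Locality is measured by the Poisson bracket
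\begin{equation}
G^L_{x,y}(t)=\{\alpha_t^L(q_x),p_y\}=\frac{\partial q_x(t)}{\partial q_y},\qquad G_{x,y}(t)=\lim_{L\to\infty}G^L_{x,y}(t).
\end{equation}
For our potentials the limit exists almost surely, see Section~\ref{sec:apriori}. The bracket $\{\alpha^L_t(e^{iq_x}),e^{ip_y}\}$ of two Weyl functions has the same modulus as $G^L_{x,y}(t)$. A Lieb-Robinson bound is an estimate of the form
\begin{equation}\label{eq:LR}
|G_{x,y}(t)|\le Ce^{-\mu(|x-y|-vt)},\qquad t\ge0,
\end{equation}
with $\mu>0$. In equilibrium one may ask that it hold almost surely, with random constants, or that it hold in the mean.

Our first result concerns the almost sure question. The total influence across a gap of width $R$ is
\[
\Gamma(R,t)=\sum_{x\ge R}\ \sum_{y\le0}|G_{x,y}(t)| .
\]

\begin{thm}\label{thm:toda}
Let $V(r)=e^{-r}$, let $\beta,P>0$, and set
\[
R_*(t)=\sqrt{\frac2\beta}\ \frac{t\sqrt{\log t}}{\log\log t}.
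\]
For each $0<\epsilon<1$, almost surely, for all sufficiently large $t$,
\begin{align}
\Gamma(R,t)&\le e^{-R}&&\text{for all } R\ge(1+\epsilon)R_*(t),\label{eq:todaup}\\
\Gamma(R,t)&\ge t^{\epsilon/2}&&\text{for all } R\le(1-\epsilon)R_*(t).\label{eq:todalow}
\end{align}
\end{thm}

Thus (\ref{eq:LR}) fails for almost every initial condition and every $v$, even if $C$ may grow polynomially in $|y|$. In particular, a finite velocity cannot follow from stationarity, independence and exponential moments of the energy alone.

The mechanism is simple. The largest momentum within distance $t$ of the origin is about $\lambda=\sqrt{2\beta^{-1}\log t}$. It launches a soliton which crosses each spring in time about $2\lambda^{-1}\log\lambda$ and never slows down. The underlying picture of the thermal Toda chain as a gas of solitons has been made rigorous by Aggarwal \cite{Ag1,Ag2}. Our proof does not use those results.

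Our second result concerns bounds in the mean for the Fermi-Pasta-Ulam-Tsingou (FPUT) chain, where no explicit solution is available. Put
\[
\mathcal{C}_m(R,t)=\sup_{0\le s\le t}\ \sup_{|x|\ge R}\|G_{x,0}(s)\|_m .
\]

\begin{thm}\label{thm:fput}
Let $V(r)=r^2/2+r^4/4$, $P=0$, $\beta>0$ and $1<m<\infty$. There are $c,C>0$ such that, for all sufficiently large $t$,
\begin{align}
e^{ct^{4/3}}\le\mathcal{C}_m(R,t)&\le e^{Ct^{4/3}}&&\text{for all } 0\le R\le ct^{4/3}/\log t,\label{eq:fputin}\\
\mathcal{C}_m(R,t)&\le e^{-R}&&\text{for all } R\ge Ct^{4/3}.\label{eq:fputout}
\end{align}
\end{thm}

Other positive coefficients in $V$ reduce to these by scaling. The upper bounds are of the type found in \cite{MPPT}, and the new statement is the lower bound. It shows that, at every temperature, the light cone in $L^m$ has exponent exactly $4/3$. The quantity $\|G_{x,0}(s)\|_2^2$ is the classical out-of-time-order correlator. The Lyapunov exponent and the butterfly velocity defined from $\mathcal{C}_2$ are therefore both infinite.

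Here the mechanism is an unstable breather, that is, a localized periodic solution. A breather of amplitude $a$ has Boltzmann weight $e^{-C\beta a^4}$ and amplifies perturbations by $e^{cat}$. If it has only one unstable direction, staying close to it should cost a further probability $e^{-cat}$. Its contribution to the $m$-th moment is then $\exp((m-1)cat-C\beta a^4)$, which is largest for $a$ of order $t^{1/3}$. The effect of saddle points on such correlators is known in physics \cite{XSC}, as is the competition between growth rates and Boltzmann weights \cite{HMTW}. The work lies in keeping the breather alive for $t^{4/3}$ periods inside an infinite thermal chain, at an affordable cost in probability.

Some questions remain. Theorem~\ref{thm:fput} leaves a factor $\log t$ in the radius of the cone. It is driven by rare events, so it does not decide whether the FPUT chain has a finite velocity almost surely. We also make no claim about the on-site potentials of \cite{BCDM}.

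Section~\ref{sec:toda} proves Theorem~\ref{thm:toda}. Section~\ref{sec:breather} constructs the breather and analyzes its stability, and Section~\ref{sec:fput} uses it to prove Theorem~\ref{thm:fput}. The elementary estimates needed for both chains are collected in Section~\ref{sec:apriori}. Throughout, $\delta_x$ is the unit vector at $x$ and $(Du)_x=u_{x+1}-u_x$.

\section{The Toda Hamiltonian}\label{sec:toda}

In this section $V(r)=e^{-r}$. We first express the bracket through the Lax matrix, and then prove the two halves of Theorem~\ref{thm:toda}.

\subsection{Basic facts}

Put $a_x=e^{-r_x/2}$ and $\lambda(t)=\sqrt{2\beta^{-1}\log t}$. The Lax matrix $J$ on $\ell^2(\Lambda_L)$ is the symmetric tridiagonal matrix with $J_{x,x}=p_x$ and $J_{x,x+1}=a_x$, evaluated at time zero. Its eigenvalues are simple and are conserved by the flow. Hence $|p_x(t)|$ and $a_x(t)$ never exceed $\|J\|$. The classical solution of the finite chain \cite{Mo,Ko} is
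\begin{equation}\label{eq:tau}
\sum_{x'\ge x}\big(q_{x'}(t)-q_{x'}(0)\big)=\log\tau_x(t),\qquad \tau_x(t)=\det\big[(e^{tJ})_{ij}\big]_{i,j\ge x}.
\end{equation}
One can check this with the Desnanot-Jacobi identity, which gives $(\log\tau_x)''=a_{x-1}^2\tau_{x-1}\tau_{x+1}/\tau_x^2$, where $\tau_{L+1}=1$ and $a_{-L-1}=0$.

For fixed $t$, let $\Pi_x$ be the orthogonal projection onto the span of the vectors $e^{tJ/2}\delta_{x'}$ with $x'\ge x$.

\begin{lemma}\label{lem:formula}
For $t\ge0$, $1\le x\le L$ and $y\in\Lambda_L$,
\begin{equation}\label{eq:trace}
\sum_{x'\ge x}G^L_{x',y}(t)=\int_0^t\Tr\Big[\Pi_x\,e^{(s-t/2)J}\,\frac{\partial J}{\partial q_y}\,e^{(t/2-s)J}\Big]\rd s .
\end{equation}
Moreover,
\begin{equation}\label{eq:positive}
\sum_{x'\ge x}\ \sum_{y\le0}G^L_{x',y}(t)\ge\sum_{y\le0}\|\Pi_x\delta_y\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $\ell^2([x,L])$ in $\ell^2(\Lambda_L)$. Then $\tau_x=\det(\iota^*e^{tJ}\iota)$ and $\Pi_x=e^{tJ/2}\iota(\iota^*e^{tJ}\iota)^{-1}\iota^*e^{tJ/2}$. Differentiating (\ref{eq:tau}) by Duhamel's formula gives (\ref{eq:trace}).

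A common shift of all $q_y$ with $y\le0$ changes only $r_0$. So the left side of (\ref{eq:positive}) equals $\frac12a_0\,\partial_{a_0}\log\tau_x$. Write $\tau_x=\langle\Omega,e^{t\hat J}\Omega\rangle$, where $\Omega=\delta_x\wedge\dots\wedge\delta_L$ and $\hat J$ is the fermionic second quantization of $J$. In the basis of ordered wedge products, the off-diagonal part of $\hat J$ moves one fermion across a bond $(z,z+1)$ to an empty site, with amplitude $a_z>0$. No signs occur, because the order of the fermions is preserved.

Expanding in the off-diagonal part writes $\tau_x$ as the mass of a positive measure on trajectories which start and end in the configuration $[x,L]$. Normalize this measure. Then $a_0\partial_{a_0}\log\tau_x$ is the mean number of jumps across $(0,1)$. Each fermion found at a site $y\le0$ at time $t/2$ makes at least two such jumps. The law at time $t/2$ is given by the squared coefficients of the Slater determinant $e^{t\hat J/2}\Omega$, so $y$ is occupied with probability $\|\Pi_x\delta_y\|^2$. This proves (\ref{eq:positive}).
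\end{proof}

The Gibbs state enters only through the next lemma.

\begin{lemma}\label{lem:random}
Fix $0<\theta<1$. Almost surely, the following hold as $L\to\infty$.
\begin{enumerate}
\item[(i)] $\|J\|\le(1+o(1))\lambda(L)$.
\item[(ii)] $\Tr J^8=O(L)$ and $\sum_{|x|\le L}|\log a_x|=O(L)$.
\item[(iii)] For large $L$, the eigenvalues of $J$ are at least $L^{-6}$ apart.
\item[(iv)] At least $L^{1-\theta^2-o(1)}$ sites $y\in[-L,0]$ satisfy $p_y\ge\theta\lambda(L)$ and $a_{y-1},a_y\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ell\ge3$ and obtain $J^{(i)}$ from $J$ by deleting the $a_x$ with $x\equiv i \pmod \ell$. The average of these $\ell$ matrices differs from $J$ by $\ell^{-1}$ times the off-diagonal part of $J$. Hence $(1-2/\ell)\|J\|\le\max_i\|J^{(i)}\|$. The squared norm of a block of $J^{(i)}$ is at most a sum $\sum(p_x^2+2a_x^2)$ over $\ell$ consecutive sites. After multiplication by $\beta/2$, such a sum has the standard Gamma distribution of shape $\ell(\frac12+\beta P)$. By the Borel-Cantelli lemma, the largest of these Gamma variables is at most $(1+o(1))\log L$. Letting $\ell\to\infty$ gives (i).

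Part (ii) follows from the law of large numbers. For (iii) we use Minami's estimate \cite{Mi}, in the general form found in \cite{CGK}: if independent variables with a common bounded density are added to the diagonal of any symmetric matrix of size $\ell$, an interval $I$ contains two eigenvalues with probability at most $C\ell^2|I|^2$, where $C$ depends only on the density. Condition on the $a_x$ and cover $[-L,L]$ by $O(L^7)$ intervals of length $2L^{-6}$, each overlapping half of the next. The probability that one of them contains two eigenvalues is $O(L^{-3})$, which is summable. Together with (i), this gives (iii).

Finally, the number of even sites satisfying the conditions in (iv) is binomial with mean $L^{1-\theta^2-o(1)}$. Chernoff's bound and the Borel-Cantelli lemma complete the proof.
\end{proof}

\subsection{Decay outside the cone}

The following deterministic estimate exploits the fact that few eigenvalues are large.

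\begin{prop}\label{prop:outside}
Let $\|J\|\le b$, $0<z\le b$ and $0<\sigma\le1$. Suppose that $J$ has $d$ eigenvalues outside $[-z,z]$. If $x,y\in\Lambda_L$, $x\ge1$ and $n=x-y\ge d+2$, then
\begin{equation}\label{eq:outside}
\Big|\sum_{x'\ge x}G^L_{x',y}(t)\Big|\le2bt\,(2/\sigma)^{2d+2}\,(z/b)^{2(n-d-1)}\,e^{tz+(1+\sigma)tb}.
\end{equation}
\end{prop}

\begin{proof}
Let $w$ be the monic polynomial of degree $n-1$ which vanishes at those $d$ eigenvalues and has its other zeros at $0$. For $0\le s\le t$, let $g$ be the polynomial of degree at most $n-2$ interpolating $E\mapsto e^{sE}$ at the zeros of $w$. For $|E|\le z$, Hermite's formula gives
\[
|e^{sE}-g(E)|=\bigg|\frac1{2\pi i}\oint_{|\zeta|=(1+\sigma)b}\frac{w(E)\,e^{s\zeta}}{w(\zeta)(\zeta-E)}\,\rd\zeta\bigg|\le(2/\sigma)^{d+1}(z/b)^{n-d-1}e^{(1+\sigma)sb}.
\]
At the remaining eigenvalues the difference vanishes. If $|y'-y|\le1$, then $g(J)\delta_{y'}$ is supported to the left of $x$, so $\Pi_xe^{-tJ/2}g(J)\delta_{y'}=0$. Therefore
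\[
\|\Pi_xe^{(s-t/2)J}\delta_{y'}\|\le\|e^{-tJ/2}(e^{sJ}-g(J))\|\le e^{tz/2}(2/\sigma)^{d+1}(z/b)^{n-d-1}e^{(1+\sigma)sb}.
\]
The matrix $\partial J/\partial q_y$ has at most four nonzero entries. They have modulus at most $b/2$ and indices within distance one of $y$. Use the last bound at $s$ and at $t-s$ in (\ref{eq:trace}).
\end{proof}

\begin{proof}[Proof of (\ref{eq:todaup})]
Let $y\le0<x$ with $n=x-y\ge(1+\epsilon)R_*(t)$. Since $n\log\log n/\lambda(n)$ is eventually increasing,
\begin{equation}\label{eq:tn}
t\lambda(n)\le\frac{1+o(1)}{1+\epsilon}\,n\log\log n
\end{equation}
as $t\to\infty$, uniformly in $n$. Fix $\sigma>0$ with $(1+\sigma)^2<1+\epsilon$, and take $z=\log\log n$, $L=\lceil nz^2\rceil$ and $b=(1+\sigma)\lambda(n)$. By Lemma~\ref{lem:random}, $\|J\|\le b$ and $d=O(L/z^8)=o(n)$. Also $tz=o(n)$ and $2\log(b/z)\sim\log\log n$. So the logarithm of the right side of (\ref{eq:outside}) is at most
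\[
\Big(\frac{(1+\sigma)^2}{1+\epsilon}-1+o(1)\Big)\,n\log\log n .
\]
The same holds with $x+1$ in place of $x$, and subtraction gives $|G^L_{x,y}(t)|\le e^{-3n}$. By (\ref{eq:tn}), $t\lambda(L)=o(L)$. Lemma~\ref{lem:volume} then yields $|G_{x,y}(t)|\le e^{-2n}$. At most $n$ pairs $(x,y)$ have a given value of $n$, and summing over $n\ge R$ proves (\ref{eq:todaup}).
\end{proof}

\subsection{The effect of fast solitons}

By (\ref{eq:positive}), a lower bound follows if many of the vectors $\delta_y$, $y\le0$, lie almost in the range of $\Pi_R$. We show that this is so whenever $p_y$ is large.

\begin{proof}[Proof of (\ref{eq:todalow})]
It suffices to take $R=\lceil(1-\epsilon)R_*(t)\rceil$. Put $\lambda=\lambda(t)$ and $L=\lceil t\log t\rceil$. For large $t$,
\begin{equation}\label{eq:Rlambda}
\|J\|\le2\lambda,\qquad R=o(t\lambda),\qquad R\log\lambda=(1-\epsilon+o(1))\,t\lambda/2 .
\end{equation}
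Let $\psi$ be a unit eigenvector with eigenvalue $E\ge(1-\epsilon/2)\lambda$, and suppose that $|\psi_y|\ge t^{-2}$ for some $y\in[-t,0]$. We claim that
\begin{equation}\label{eq:claim}
\|(1-\Pi_R)\psi\|\le e^{-t}.
\end{equation}

Let $g$ be the monic polynomial whose zeros are the eigenvalues, other than $E$, which exceed $\epsilon\lambda/4$. By Lemma~\ref{lem:random}(ii), its degree is $d=O(L/\lambda^8)=O(t/\log^3t)$. Thus $|g|\le(4\lambda)^d=e^{o(t)}$ on the spectrum, and (iii) gives $|g(E)|\ge L^{-6d}=e^{-o(t)}$. The eigenvalue equation implies
\[
\max(|\psi_j|,|\psi_{j+1}|)\ge\frac{a_{j-1}}{6\lambda}\max(|\psi_{j-1}|,|\psi_j|).
\]
Iterating and using (ii), we find $x\in\{R+d,R+d+1\}$ with $|\psi_x|\ge\exp(-R\log\lambda-o(t\lambda))$.

The vector $g(J)\delta_x$ is supported in $[R,L]$, so $e^{tJ/2}g(J)\delta_x$ lies in the range of $\Pi_R$. By (\ref{eq:Rlambda}), its component along $\psi$ has size
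\[
e^{tE/2}|g(E)\psi_x|\ge\exp\big(\epsilon t\lambda/4-o(t\lambda)\big).
\]
Its component orthogonal to $\psi$ has norm at most $\exp(\epsilon t\lambda/8+o(t))$. Since $\lambda\to\infty$, this proves (\ref{eq:claim}).

Now apply Lemma~\ref{lem:random}(iv) at the scale $\lfloor t\rfloor$, with $\theta=1-\epsilon/3$, and let $y$ be one of the resulting sites. Since $\|(J-p_y)\delta_y\|\le\sqrt2$, the spectral component of $\delta_y$ below $(1-\epsilon/2)\lambda$ has norm $O(1/\lambda)$. The eigenvectors with $|\psi_y|<t^{-2}$ contribute norm at most $t^{-2}\sqrt{2L+1}$. All the others satisfy (\ref{eq:claim}). Hence $\|\Pi_R\delta_y\|=1-o(1)$, uniformly over these sites. As $1-\theta^2>\epsilon/2$, the bound (\ref{eq:positive}) gives
\[
\sum_{x\ge R}\ \sum_{y\le0}G^L_{x,y}(t)\ge2t^{\epsilon/2}.
\]
Lemma~\ref{lem:volume} applies because $t\lambda(L)=o(L)$. It allows us to drop the terms with $|y|>L/4$ and to replace $G^L$ by $G$ in the others, with total error $O(L^2e^{-L})$. This proves (\ref{eq:todalow}).
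\end{proof}

\begin{remark}
The effect is not confined to infinitesimal perturbations. By the proof of Lemma~\ref{lem:formula}, $\tau_R$ is a power series in $a_0$ with nonnegative coefficients, so $\log\tau_R$ is convex in $r_0$. In the volume $\Lambda_L$ just used, compressing the single spring $r_0$ by any $h>0$ therefore displaces the particles in $[R,L]$ at time $t$ by a total of at least $h\,t^{\epsilon/2}$.
\end{remark}

\section{An Unstable Breather}\label{sec:breather}

We turn to the FPUT chain. Let $V_\epsilon(r)=r^4/4+\epsilon r^2/2$. If $Q$ solves
\begin{equation}\label{eq:scaled}
\ddot Q=-D^*V_\epsilon'(DQ)
\end{equation}
on $\mathbb{Z}$ with $\epsilon=a^{-2}$, then $aQ(at)$ solves the FPUT equations. Let $f$ solve $\ddot f=-f^3$ with $f(0)=1$ and $\dot f(0)=0$, and let $T/2$ be its first positive zero. Then $f(s+T)=-f(s)$. This section proves the following result, in which $\|\cdot\|$ is the norm of $\ell^2\oplus\ell^2$.

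\begin{prop}\label{prop:breather}
There are $\epsilon_0,C>0$ such that, for $0\le\epsilon\le\epsilon_0$, equation (\ref{eq:scaled}) has a solution with
\[
Q(-s)=Q(s),\qquad Q(s+T)=-Q(s),\qquad |Q_x(s)|\le Ce^{-|x|},
\]
and with the following property. Let $M$ be the time-$T$ map on $\ell^2\oplus\ell^2$ of the linearized equation $\ddot u=-\mathcal{K}(s)u$, where $\mathcal{K}=D^*V_\epsilon''(DQ)D$. Then $M$ has a simple eigenvalue $\zeta<-1$, with spectral projection $W\mapsto\varphi(W)W^{\rm u}$, and
\begin{equation}\label{eq:dichotomy}
\|M^j(W-\varphi(W)W^{\rm u})\|\le C(1+j)\|W\|\qquad\text{for all } j\ge0 .
\end{equation}
Moreover, $M$, $\zeta$, $\varphi$ and $W^{\rm u}$ are norm continuous in $\epsilon$, and $\varphi(\delta_0,0)\ne0$.
\end{prop}

This is the localized mode of Sievers and Takeno \cite{ST}, whose instability was found in \cite{SPS}. Breathers for homogeneous potentials, and their continuation, are constructed in \cite{Fl,YD}. We need the uniform bound (\ref{eq:dichotomy}), which excludes even weak additional instabilities, so we give a complete proof.

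\subsection{The purely quartic chain}

For $\epsilon=0$, the function $Q(s)=f(s)\phi$ is a solution if $\phi=D^*(D\phi)^3$. In that case $\mathcal{K}=f^2K$, with $K=3D^*(D\phi)^2D$ and $K\phi=3\phi$.

\begin{lemma}\label{lem:profile}
There is such a $\phi\ne0$, with $|\phi_x|\le C10^{-|x|}$, for which $K$ has simple eigenvalues $3$ and $\mu_1\in(1,2)$, and the rest of its spectrum lies in $[0,0.7]$.
\end{lemma}

\begin{proof}
We solve $y_x=y_{x-1}^3+2y_x^3+y_{x+1}^3$ with $y_{-1-x}=y_x$. Then $v_x=(-1)^xy_x$ satisfies $v=DD^*v^3$, and $\phi=D^*v^3$ is a solution with $D\phi=v$. Consider the compact convex set of sequences with
\[
0.57\le y_0\le0.58,\qquad 0.19\le y_1\le0.22,\qquad 0\le y_x\le2\cdot10^{-x}\quad(x\ge2),
\]
and the continuous map
\[
y_0\mapsto\big((1-y_1^3/y_0)/3\big)^{1/2},\qquad y_x\mapsto y_{x-1}^3+2y_x^3+y_{x+1}^3\quad(x\ge1).
\]
The first three components of the image lie in $[0.571,0.575]$, $[0.198,0.217]$ and $[0,0.011]$. The others are at most $32\cdot10^{3-3x}$. Hence the set is invariant, and Schauder's theorem gives a fixed point, which solves our equation.

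The nonzero eigenvalues of $K$ are those of $3vDD^*v$. This nonnegative tridiagonal matrix has diagonal entries $6y_x^2$ and off-diagonal entries $3y_xy_{x+1}$. Its trace is $12\sum_{x\ge0}y_x^2<4.7$. It commutes with the reflection $x\mapsto-1-x$ and has the even eigenvector $(y_x^2)$, with eigenvalue $3$. The odd vector with values $(-\frac12,-1,1,\frac12)$ on $\{-2,-1,0,1\}$ has Rayleigh quotient
\[
\tfrac45\big(3y_0^2+3y_0y_1+\tfrac32y_1^2\big)>1.08 .
\]
So there is an odd eigenvector with eigenvalue $\mu_1>1$. The trace bound gives the remaining claims.
\end{proof}

Let $\chi$ be the unit eigenvector of $K$ for $\mu_1$. We translate $\phi$ so that $\chi_0\ne0$.

In the eigenbasis of $K$, the linearized equation becomes $\ddot u+\mu f^2u=0$. Let $c_\mu$ and $d_\mu$ be its solutions with initial data $(1,0)$ and $(0,1)$. Since $f^2$ is symmetric about $T/2$,
\[
c_\mu(T)=-1+2c_\mu(T/2)\,\dot d_\mu(T/2),\qquad d_\mu(T)=2d_\mu(T/2)\,\dot d_\mu(T/2).
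\]
Now $c_1=f$ and $d_3=-\dot f$, so both $c_1$ and $\dot d_3$ first vanish at $T/2$. By Sturm comparison, $d_\mu$ and $\dot d_\mu$ are positive on $(0,T/2]$ for $0\le\mu<3$, and $c_\mu(T/2)>0$ for $0\le\mu<1$. For $1<\mu\le3$, the function $c_\mu$ has a zero in $(0,T/2)$. It has no second zero in $(0,T/2]$, since its zeros interlace with those of $d_\mu$. Thus $c_\mu(T/2)<0$ in this range. We conclude that
\begin{equation}\label{eq:hill}
\begin{gathered}
c_\mu(T)>-1\ \ (0\le\mu<1),\qquad c_{\mu_1}(T)<-1,\qquad c_3(T)=-1,\\
d_\mu(T)>0\ \ (0\le\mu<3),
\end{gathered}
\end{equation}
and that $c_\mu(T/2)\ne0$ on the spectrum of $K$.

\subsection{Continuation to the FPUT chain}

\begin{proof}[Proof of Proposition~\ref{prop:breather}]
Solve (\ref{eq:scaled}) with $\dot Q(0)=0$ in the space of sequences with $(e^{|x|}Q_x)\in\ell^2$. The smooth map $(\epsilon,Q(0))\mapsto Q(T/2)$ vanishes at $(0,\phi)$, where its derivative in $Q(0)$ is $c_K(T/2)$. This operator is the identity plus a compact operator, and it is injective. Hence it is invertible. The implicit function theorem gives solutions with $\dot Q(0)=0$ and $Q(T/2)=0$ for small $\epsilon$, and reflection in time extends them as required. The operator $\mathcal{K}(s)$ is nonnegative, even and $T$-periodic in $s$, and norm continuous in $\epsilon$.

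Since $M$ is symplectic and the equation is reversible,
\[
M=\begin{pmatrix}A&B\\B'&A^*\end{pmatrix},\qquad M^{-1}=\begin{pmatrix}A&-B\\-B'&A^*\end{pmatrix},\qquad B=B^*,\qquad AB=BA^* .
\]
At $\epsilon=0$ we have $A=c_K(T)$ and $B=d_K(T)$. Put $\psi=\ddot Q(0)$, which equals $-\phi$ at $\epsilon=0$. Because $\dot Q$ solves the linearized equation, $B\psi=0$ and $A^*\psi=-\psi$. So $\psi^\perp$ is invariant under $A$ and $B$. By (\ref{eq:hill}) and continuity, $B\ge c>0$ on $\psi^\perp$, uniformly for small $\epsilon$. Therefore $\langle\xi,B^{-1}\xi'\rangle$ is a uniformly equivalent inner product on $\psi^\perp$, and $A$ is self-adjoint with respect to it.

We next show that $A\le1$ in this inner product. Consider
\[
\mathcal{E}(u)=\int_0^T\big(\|\dot u\|^2-\langle u,\mathcal{K}u\rangle\big)\,\rd s
\]
and the associated operator with Dirichlet boundary conditions. At $\epsilon=0$, the bottom of its spectrum is the simple isolated eigenvalue $0$. Indeed, for $\mu=3$ the positive function $-\dot f$ is the ground state, and for $\mu\le2$ it follows that $-\partial_s^2-\mu f^2\ge-\frac13\partial_s^2$. For small $\epsilon$, the spectrum below some fixed positive number is therefore a single eigenvalue. This eigenvalue is $0$, since $\dot Q$ is in the kernel. Thus $\mathcal{E}\ge0$ on functions vanishing at both ends, and every solution minimizes $\mathcal{E}$ among functions with its boundary values.

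Given $\xi\in\psi^\perp$, let $u$ be the solution with $u(0)=\xi$ and $\dot u(0)=B^{-1}(1-A)\xi$. Then $u(T)=\xi$. The solution $u(T-s)$ has the same boundary values, so $\dot u(T)+\dot u(0)$ lies in $\ker B=\mathbb{R}\psi$. Integrating by parts and comparing with the constant function $\xi$, we get
\[
-2\langle\xi,B^{-1}(1-A)\xi\rangle=\mathcal{E}(u)\le\mathcal{E}(\xi)\le0,
\]
as claimed.

By (\ref{eq:hill}) and continuity, the spectrum of $A$ has three separated parts. The first is a simple eigenvalue $\alpha<-1$, with spectral projection $\mathcal{P}$. The second is a simple eigenvalue near $-1$, which equals $-1$ because $A^*\psi=-\psi$. The spectral subspace of the third lies in $\psi^\perp$, so this part is contained in $(-1,1]$. Self-adjointness now gives $\|g(A)(1-\mathcal{P})\|\le C\max_{[-1,1]}|g|$ for every polynomial $g$.

Put $\mathcal{A}=\frac12(M+M^{-1})=A\oplus A^*$. In terms of Chebyshev polynomials,
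\[
M^j=\mathsf{T}_j(\mathcal{A})+\tfrac12(M-M^{-1})\,\mathsf{U}_{j-1}(\mathcal{A}).
\]
Since $|\mathsf{T}_j|\le1$ and $|\mathsf{U}_{j-1}|\le j$ on $[-1,1]$, we have $\|M^j\|\le C(1+j)$ on the kernel of $\mathcal{P}\oplus\mathcal{P}^*$. The range of this projection is a plane invariant under $M$. At $\epsilon=0$, $M$ acts there with determinant $1$ and trace $2\alpha<-2$. So for small $\epsilon$ it has one eigenvalue $\zeta<-1$ and one in $(-1,0)$. This proves (\ref{eq:dichotomy}) and the continuity statement.

Finally, at $\epsilon=0$ the projection of $(\delta_0,0)$ to this plane is $\chi_0(\chi,0)$. The first component of $M(\chi,0)$ is $\alpha\chi$ with $|\alpha|>1$, so $(\chi,0)$ is not the contracting eigenvector. Hence $\varphi(\delta_0,0)\ne0$ at $\epsilon=0$, and therefore for small $\epsilon$.
\end{proof}

\section{The FPUT Chain in Equilibrium}\label{sec:fput}

In this section we prove Theorem~\ref{thm:fput}. We prepare a cold region, place a breather in it, and tune one coordinate so that the breather survives. We then show that the amplified perturbation is felt far away.

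Let $V(r)=r^2/2+r^4/4$. Fix $0<\eta<1$, to be chosen at the end, and put
\[
L=\lceil t^2\rceil,\quad N=\lceil t^{5/4}\rceil,\quad h=t^{4/5},\quad a=\eta t^{1/3},\quad n=\lfloor at/T\rfloor,\quad\gamma=t^{-9}.
\]
We work in $\Lambda_L$ and write $\Phi_s=\Phi^L_s$. The constants $c$ and $C$ do not depend on $t$ or $\eta$, and $t$ is large depending on $\eta$. Note that $n^6\gamma\to0$.

\subsection{A long-lived cold region}

We must prevent the thermal surroundings from invading the cold region. To this end we let the temperature vary slowly. Let $\beta_x=t^{50}$ for $|x|\le4N$ and $\beta_x=\beta$ for $|x|\ge5N$, and let $\log\beta_x$ be linear in between. Put $e_x=p_x^2/2+V(r_x)$, omitting $V$ for $x=L$. Let $\nu$ be the probability measure on the variables $(r,p)$ with density proportional to $e^{-S}$, where $S=\sum_x\beta_xe_x$.

\begin{lemma}\label{lem:cold}
Let $\mathcal{G}$ be the set of initial conditions for which $\beta_xe_x(s)<h$ for all $x\in\Lambda_L$ and $0\le s\le t$. Then $\nu(\mathcal{G})\ge1/2$ for large $t$.
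\end{lemma}

\begin{proof}
We use a stopped version of Cruzeiro's argument for the densities of flows \cite{Cr}. Let $\mathcal{O}=\{\max_x\beta_xe_x<h\}$ and let $\sigma$ be the exit time from $\mathcal{O}$. Put $\Delta_s=S\circ\Phi_s-S$ and
\[
Z=\sup_{s\le t}\nu\big(\one_{\sigma>s}\,e^{\Delta_s}\big)<\infty .
\]
Liouville's theorem gives $\nu(e^{-\Delta_s}F\circ\Phi_s)=\nu(F)$ for $F\ge0$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:CS}
\nu\big(\one_{\sigma>s}\,F\circ\Phi_s\big)\le Z^{1/2}\,\nu(\one_{\mathcal{O}}F^2)^{1/2},\qquad s\le t .
\end{equation}
The derivative of $S$ along the flow is
\[
I=\sum_x(\beta_x-\beta_{x+1})V'(r_x)\,p_{x+1}.
\]
Jensen's inequality gives $e^{\Delta_s}\le s^{-1}\int_0^se^{sI}\circ\Phi_{s'}\,\rd s'$. Applying (\ref{eq:CS}) with $F=e^{sI}$ and dividing by $Z^{1/2}$, we obtain $Z\le\sup_{s\le t}\nu(\one_{\mathcal{O}}e^{2sI})$. Now drop the restriction on the momenta and integrate them out. Since $|\beta_{x+1}/\beta_x-1|\le CN^{-1}\log t$, this gives
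\[
Z\le\prod_x\nu\Big(\one_{\beta_xV(r_x)\le h}\,e^{\theta\beta_xV'(r_x)^2}\Big),\qquad\theta=Ct^2N^{-2}\log^2t,
\]
where the product runs over the $2N$ springs with $\beta_x\ne\beta_{x+1}$.

We have $V'(r)^2\le4(1+r^2)V(r)$, and $r_x^2\le Ch^{1/2}$ on the indicated event. Since $\theta h^{1/2}\to0$, the exponent there is at most $\beta_xV(r_x)/2$. The convexity of $V$ gives $\nu(e^{\kappa\beta_xV(r_x)})\le(1-\kappa)^{-1}$ for $0<\kappa<1$. Using $e^y\le1+ye^y$, we see that each factor is at most
\[
1+\theta\,\nu\big(\beta_xV'(r_x)^2e^{\beta_xV(r_x)/2}\big)\le1+C\theta .
\]
Hence $\log Z\le CN\theta\le Ct^{3/4}\log^2t=o(h)$.

Let $F$ be the indicator of $\{\max_x\beta_xe_x\ge h/2\}$, so that $\nu(F)\le CLe^{-h/4}$. In $\mathcal{O}$ we have $|\beta_x\dot e_x|\le Ch^{5/4}$. A trajectory starting in $\{F=0\}$ must therefore spend time at least $ch^{-1/4}\ge1/t$ in $\{F=1\}$ before it leaves $\mathcal{O}$. By (\ref{eq:CS}),
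\[
\nu(\sigma\le t)\le\nu(F)+t^2\big(Z\nu(F)\big)^{1/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Trapping near the breather}

Fix an initial condition $(\bar q,\bar p)\in\mathcal{G}$, normalized by $\bar q_0=0$. Its evolution satisfies
\begin{equation}\label{eq:reference}
|\bar r_x(s)|\le Ch^{1/4}\ \text{ for all } x,\qquad |\bar q_x(s)|+|\bar p_x(s)|\le t^{-22}\ \text{ for } |x|\le4N,
\end{equation}
whenever $0\le s\le t$. Let $Q$ be the breather of Proposition~\ref{prop:breather} with $\epsilon=a^{-2}$. For $|\xi|\le1$, let $q(s)$ be the solution with initial data
\begin{equation}\label{eq:data}
q=\bar q+a\big(\one_{\Lambda_N}Q(0)+\xi\delta_0\big),\qquad p=\bar p .
\end{equation}
Along this solution put $u_x(s)=G^L_{x,0}(s)$, extended by zero outside $\Lambda_L$, and let $Y_j=(u,a^{-1}\dot u)(jT/a)$.

\begin{prop}\label{prop:trap}
There are $\kappa>1$ and $x_0\ge0$, independent of $t$ and $\eta$, with the following property. For each $(\bar q,\bar p)\in\mathcal{G}$ there is an interval $I_n\subset[-1,1]$ such that
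\begin{equation}\label{eq:gain}
\int_{I_n}\|Y_n\|^m\,\rd\xi\ge c\gamma\,\kappa^{(m-1)n},\qquad\text{and}\qquad\|\one_{\Lambda_{x_0}}Y_n\|\ge c\|Y_n\|\ \text{ for all }\xi\in I_n .
\end{equation}
\end{prop}

\begin{proof}
We measure the deviation from the breather by
\[
w(s)=\one_{\Lambda_{3N}}\,a^{-1}q(s/a)-Q(s),\qquad W_j=(w,\dot w)(jT).
\]
By (\ref{eq:reference}), $W_0=\xi(\delta_0,0)+O(\gamma^2)$, with an error independent of $\xi$. Hence $\xi\mapsto\varphi(W_0)$ maps an interval $I_0\subset[-C\gamma,C\gamma]$ onto $[-\gamma,\gamma]$.

We first show that control of the unstable coordinate is enough. Suppose that $\xi\in I_0$, $1\le j\le n$, and $|\varphi(W_i)|\le\gamma$ for all $i<j$. We claim that, for $0\le s\le jT$,
\begin{equation}\label{eq:boot}
\|(w,\dot w)(s)\|\le n^2\gamma,\qquad |q_x(s/a)-\bar q_x(s/a)|\le\gamma^2\ \text{ for } |x|\ge2N .
\end{equation}
Both inequalities are strict at $s=0$. By continuity, it suffices to assume them on an interval $[0,s_0]\subset[0,jT]$ and to improve them there.

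On the sites $|x|\ge N$ and the springs between them, (\ref{eq:reference}) and (\ref{eq:boot}) give
\begin{equation}\label{eq:outer}
|q_x-\bar q_x|\le1,\qquad |r_x|\le Ch^{1/4}.
\end{equation}
The two solutions have the same initial data outside $\Lambda_N$. So Lemma~\ref{lem:dependence} bounds their difference on $|x|\ge2N$ by $(Ch^{1/4}t/N)^{2N}\le e^{-N}$. This improves the second inequality.

In particular, $|q_x|\le\gamma^2$ near $x=\pm3N$. The truncation to $\Lambda_{3N}$ therefore causes an error $O(\gamma^2)$ in (\ref{eq:scaled}), and $\ddot w=-\mathcal{K}w+O(n^4\gamma^2)$ in $\ell^2$. Consequently,
\begin{equation}\label{eq:step}
W_{i+1}=MW_i+O(n^4\gamma^2)\qquad\text{if }(i+1)T\le s_0 .
\end{equation}
For $i<j$ with $iT\le s_0$, the bound (\ref{eq:dichotomy}) and our assumption on $\varphi(W_i)$ give
\[
\|W_i\|\le C\gamma+Cn\gamma+Cn^6\gamma^2\le Cn\gamma .
\]
By Duhamel's formula, $\|(w,\dot w)(s)\|\le Cn\gamma$ on all of $[0,s_0]$. This improves the first inequality and proves the claim.

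Next, we construct intervals $I_0\supset I_1\supset\dots\supset I_n$ such that $\varphi(W_j)$ maps $I_j$ onto $[-\gamma,\gamma]$. Given $I_j$ with $j<n$, the claim and (\ref{eq:step}) show that $\varphi(W_{j+1})=\zeta\varphi(W_j)+o(\gamma)$ on $I_j$. This continuous function takes values above $\gamma$ and below $-\gamma$, so it maps some subinterval $I_{j+1}$ onto $[-\gamma,\gamma]$.

Now let $\xi\in I_n$. The function $u(s/a)$ solves a linear chain equation on $\mathbb{Z}$, with spring constants $V_\epsilon''(r_x/a)$ inside $\Lambda_L$ and zero outside. By (\ref{eq:boot}), (\ref{eq:outer}) and $h^{1/4}=o(a)$, these differ from $V''_\epsilon((DQ)_x)$ by $o(1)$, uniformly in $x$ and $s\le nT$. Hence $Y_{j+1}=M_jY_j$ with $\sup_{j<n}\|M_j-M\|=o(1)$.

Fix $1<\kappa_0<\kappa<\min_\epsilon|\zeta|$ and put
\[
\|Y\|_*=\sup_{i\ge0}\kappa_0^{-i}\,\|M^i(Y-\varphi(Y)W^{\rm u})\| .
\]
Then $\|MY\|_*\le\kappa_0\|Y\|_*$, and by (\ref{eq:dichotomy}) the norm $|\varphi(Y)|+\|Y\|_*$ is uniformly equivalent to $\|Y\|$. For a suitable constant $C_1>0$, the cone $\{\|Y\|_*\le C_1|\varphi(Y)|\}$ contains $Y_0=(\delta_0,0)$. For large $t$, each $M_j$ preserves this cone and multiplies $|\varphi|$ on it by at least $\kappa$. Therefore
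\[
c\kappa^n\le\|Y_n\|\le C|\varphi(Y_n)| .
\]
Since $\varphi$ is norm continuous in $\epsilon$, its restriction to vectors supported outside $\Lambda_{x_0}$ is uniformly small for large $x_0$. This gives the second part of (\ref{eq:gain}). Finally, $\partial_\xi W_n=\one_{\Lambda_{3N}}Y_n$, so
\[
\int_{I_n}\|Y_n\|\,\rd\xi\ge c\int_{I_n}|\partial_\xi\varphi(W_n)|\,\rd\xi\ge2c\gamma .
\]
Together with $\|Y_n\|\ge c\kappa^n$, this proves the first part.
\end{proof}

\subsection{Transmission to distant sites}

Since $V''\ge1$, the linearized equation can also be solved in the spatial direction. This limits the attenuation per site.

\begin{lemma}\label{lem:side}
Let $1\le R\le t^{3/2}$, and let $u$ solve the linearized equation along a solution with $H^L\le t^3$. Given a time $t_*$, put $U=\max_x(|u_x|+|\dot u_x|)(t_*)$. If $(|u_y|+|\dot u_y|)(t_*)\ge U/t$ for some $|y|\le R$, then
\[
\int_{t_*-1}^{t_*}\big(|u_R(s)|+|u_{R+1}(s)|\big)\,\rd s\ge t^{-CR}\,U .
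\]
\end{lemma}

\begin{proof}
We may assume $U=1$. Put $\rho=t^{-10}$ and $k_x=V''(r_x)$. In the supremum norm, the vector field for $(r,p)$ is bounded by $t^3$ within complex distance one of the state at time $t_*$. So the solution extends analytically to the disc $|s-t_*|\le4\rho$, where it moves by at most $4t^{-7}$. On this disc $\frac12\le|k_x|\le t^2$, and Gronwall's inequality gives $|u_x|+|\dot u_x|\le2$.

Let $\omega$ be the maximum of $|u_R|+|u_{R+1}|$ on $[t_*-\rho,t_*]$. Apply the two-constants theorem in the disc slit along this segment. It gives $|u_R|,|u_{R+1}|\le C\omega^\theta$ for $|s-t_*|\le2\rho$, with an absolute constant $\theta>0$. The linearized equation can be written as
\[
u_{x-1}=u_x+k_{x-1}^{-1}\big(\ddot u_x-k_x(u_{x+1}-u_x)\big).
\]
We use it to pass from $R$ to $y$ in at most $2R$ steps, reducing the radius of the disc by $\rho/(2R)$ each time. By Cauchy's estimate, each step multiplies the bound by at most $t^C$. One more application of Cauchy's estimate gives
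\[
1/t\le(|u_y|+|\dot u_y|)(t_*)\le t^{CR}\omega^\theta .
\]
Hence $\omega\ge t^{-CR}$, with a larger $C$. Since $|\dot u_x|\le2$, we have $|u_R|+|u_{R+1}|\ge\omega/2$ on a subinterval of $[t_*-\rho,t_*]$ of length $\min(\rho/2,\omega/8)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fput}]
The upper bounds in (\ref{eq:fputin}) and (\ref{eq:fputout}) are proved in Lemma~\ref{lem:moments}. For the lower bound, put $t_*=nT/a\in[t-1,t]$. For an integer $R$ with $x_0<R\le t^{4/3}$, let
\[
F=\int_{t_*-1}^{t_*}\big(|G^L_{R,0}(s)|+|G^L_{R+1,0}(s)|\big)\,\rd s .
\]
The modification (\ref{eq:data}) adds at most $Ca^4$ to the energy. So these data satisfy $H^L\le CLh+Ca^4\le t^3$. For $\xi\in I_n$, the second part of (\ref{eq:gain}) and the bound $U\le2a\|Y_n\|$ verify the hypothesis of Lemma~\ref{lem:side}. Thus $F\ge t^{-CR}\|Y_n\|$ on $I_n$.

For fixed $\xi$, the map (\ref{eq:data}) is a translation in the variables $(r,p)$. The Gibbs density at the image point, divided by the density of $\nu$ at the original point in $\mathcal{G}$, is at least $\exp(-Ca^4-CN\log t)$. Indeed, $S\ge\beta H^L$, and the normalizing constants differ by a factor of at most $t^C$ for each of $O(N)$ sites. Average over $\xi\in[-1,1]$, and use Tonelli's theorem, Lemma~\ref{lem:cold} and (\ref{eq:gain}). The result is
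\[
\|F\|_m^m\ge c\gamma\,t^{-CmR}\,\kappa^{(m-1)n}\,e^{-Ca^4-CN\log t},
\]
that is,
\[
\log\|F\|_m^m\ge\Big(\frac{(m-1)\log\kappa}{T}\,\eta-C\eta^4-o(1)\Big)t^{4/3}-CmR\log t .
\]
Choose $\eta$ so small that the coefficient of $t^{4/3}$ is positive. Then take $R=\lceil c_1t^{4/3}/\log t\rceil$ with $c_1>0$ small. By Minkowski's inequality, there are $s\le t$ and $x\in\{R,R+1\}$ with $\|G^L_{x,0}(s)\|_m\ge e^{ct^{4/3}}$.

It remains to pass to infinite volume. Let $\mathcal{B}$ be the event that $H^{L'}>CL'$ for some $L'\ge L$. For large $C$, Chernoff's bound gives $\mathbb{P}(\mathcal{B})\le e^{-t^2}$. Outside $\mathcal{B}$, Lemma~\ref{lem:volume} gives $|G_{x,0}(s)-G^L_{x,0}(s)|\le1$. By H\"older's inequality and Lemma~\ref{lem:moments},
\[
\|\one_{\mathcal{B}}\,G^L_{x,0}(s)\|_m\le e^{-t^2/2m}\,\|G^L_{x,0}(s)\|_{2m}\le1 .
\]
Hence $\|G_{x,0}(s)\|_m\ge e^{ct^{4/3}}-2$. Since $\mathcal{C}_m(R,t)$ is nonincreasing in $R$, the theorem follows.
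\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

This section contains the standard iteration bounds used above; compare \cite{MPPT,BCDM}. They concern the linear equation
\begin{equation}\label{eq:linear}
\ddot w_x=k_x(w_{x+1}-w_x)-k_{x-1}(w_x-w_{x-1}),
\end{equation}
where $k_x=0$ for an absent spring. The bracket $G^L_{\cdot,y}$ solves it with $k_x=V''(r_x(s))$. The difference of two nonlinear solutions solves it with $k_x$ equal to the average of $V''$ between their two values of $r_x$. For both of our potentials $V''$ and $|V'''|$ are convex, so on an interval they are bounded by their values at the endpoints.

\begin{lemma}\label{lem:dependence}
Suppose that (\ref{eq:linear}) holds on $[0,t]$ at the sites $z$ with $|z-x|<\ell$, with $|k|\le b^2$ on the adjacent springs. If $w_z(0)=\dot w_z(0)=0$ at these sites, then
\[
\max_{s\le t}|w_x(s)|\le(ebt/\ell)^{2\ell}\max_{s\le t,\ |z-x|\le\ell}|w_z(s)| .
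\]
\end{lemma}

\begin{proof}
At these sites $|w_z(s)|\le4b^2\int_0^s(s-s')\max_{|z'-z|\le1}|w_{z'}(s')|\,\rd s'$. Iterating $\ell$ times produces the factor $(2bt)^{2\ell}/(2\ell)!\le(ebt/\ell)^{2\ell}$.
\end{proof}

The same iteration gives the series
\begin{equation}\label{eq:series}
G^L_{x,y}(s)=\sum_{j\ge|x-y|}\ \int_{0\le s_j\le\dots\le s_1\le s_0=s}\ \prod_{i=1}^j(s_{i-1}-s_i)\ \Big\langle\delta_x,\prod_{i=1}^j\big(-D^*k(s_i)D\big)\delta_y\Big\rangle\,\rd s_1\cdots\rd s_j .
\end{equation}
In the $j$-th term, the time weight has total mass $s^{2j}/(2j)!$. The matrix element is a signed sum of at most $4^j$ products $k_{z_1}(s_1)\cdots k_{z_j}(s_j)$ with $|z_i-y|\le j$. We set $G^L_{x,y}=0$ for $x\notin\Lambda_L$.

\begin{lemma}\label{lem:volume}
There are absolute constants $\eta_0,L_*>0$ with the following property. Let $t\ge1$ and $L_0\ge\max(t,L_*)$. Suppose that, for every $L\ge L_0$, the solution in $\Lambda_L$ satisfies
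\[
V''(r_x)+|V'''(r_x)|\le(\eta_0L/t)^2,\qquad|p_x|\le L
\]
for all $x$ and all times in $[0,t]$. Then the limits $G_{x,y}(s)$ exist for $s\le t$, and
\[
|G_{x,y}(s)-G^{L_0}_{x,y}(s)|\le e^{-L_0}\ \text{ if }|y|\le L_0/4,\qquad|G^{L_0}_{x,y}(s)|\le e^{-L_0}\ \text{ if }|x-y|\ge L_0/4 .
\]
\end{lemma}

\begin{proof}
Compare the volumes $L$ and $L+1$, with $b=2\eta_0L/t$. In either volume, the terms of (\ref{eq:series}) with $j\ge L/4$ add up to at most $(C\eta_0)^{L/2}$. For small $\eta_0$ this proves the second bound.

The positions in the two volumes differ by at most $3L^2$. By Lemma~\ref{lem:dependence} with $\ell=\lfloor L/3\rfloor$, they differ by at most $(C\eta_0)^{L/2}$ on $|z|\le L/2+1$. So for $|z|\le L/2$ the coefficients $k_z$ differ by at most $2b^2(C\eta_0)^{L/2}$. If $|y|\le L/4$, the terms with $j<L/4$ involve only these coefficients. Their sums therefore differ by at most $Le^{2bt}(C\eta_0)^{L/2}$. For small $\eta_0$ we get $|G^{L+1}_{x,y}(s)-G^L_{x,y}(s)|\le e^{-2L}$. Summing over $L$ gives the convergence and the first bound.
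\end{proof}

For the Toda chain, Lemma~\ref{lem:random}(i) shows that the hypothesis holds almost surely once $L_0$ is large and $t\lambda(L_0)/L_0$ is small. For the FPUT chain, $V''+|V'''|\le C(1+H^L)^{1/2}$. So the hypothesis holds if $L_0\ge t^2$ is large and $H^L\le CL$ for all $L\ge L_0$. In both cases, $G_{x,y}(t)$ exists almost surely for all $x$, $y$ and $t\ge0$.

\begin{lemma}\label{lem:moments}
For the FPUT chain with $P=0$ and for $1\le m<\infty$, there is a constant $C$, independent of $L$, such that for $t\ge1$ and $0\le s\le t$,
\[
\|G^L_{x,0}(s)\|_m\le e^{Ct^{4/3}}\ \text{ for all }x,\qquad\|G^L_{x,0}(s)\|_m\le e^{-|x|}\ \text{ for }|x|\ge Ct^{4/3}.
\]
The same bounds hold for $G_{x,0}(s)$.
\end{lemma}

\begin{proof}
The flow $\Phi^L_s$ preserves the law of $(r,p)$. By H\"older's inequality, each product of $j$ coefficients in (\ref{eq:series}) has $L^m$ norm at most $\|V''(r_0)\|_{mj}^j\le(C\sqrt j)^j$. For $j\ge1$, the $j$-th term therefore has norm at most $(X/j)^{3j/2}$, where $X=Ct^{4/3}$. The whole series is bounded by $(\sum_jX^j/j!)^{3/2}=e^{3X/2}$. If $|x|\ge e^2X$, it is bounded by $\sum_{j\ge|x|}e^{-3j}\le e^{-|x|}$. Fatou's lemma gives the statement for $G$.
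\end{proof}

\end{document}
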